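\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainI}{Main Result I}
\newtheorem*{mainII}{Main Result II}
\newtheorem*{mainIII}{Main Result III}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\h}{\mathbf h}
\newcommand{\B}{\mathsf B}
\newcommand{\bp}{\boxplus_{q,\gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A positivity threshold for beta-deformed singular values\\ at high temperature}
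\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(q,\gamma)$-convolution of Xu describes the singular values of $\beta$-sums of rectangular matrices at high temperature. Its self-adjoint and finite free counterparts are known to preserve positivity. We show that the rectangular analogue of these theorems is false. For every $\gamma>0$, the smallest $q\ge1$ for which the $(q,\gamma)$-convolution preserves probability measures is exactly $1+\frac1{2\gamma}$; in particular, positivity fails for square matrices at every value of $\gamma$. We also prove that convolution with a symmetric Bernoulli measure preserves probability measures if and only if $(q-1)\gamma\ge\frac12$. In the same range, the convolution of two arbitrary compactly supported symmetric probability measures has no singularities off the real line and is positive up to an explicit error of order $1/\gamma$.
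\end{abstract}

\section{Introduction}

\subsection{Preface}

For general $\beta>0$, the sum of two invariant random matrices is defined by multiplying multivariate Bessel functions. The outcome is a generalized function, and a basic problem is to decide when it is a probability measure. The problem persists in the high temperature limit, where the size grows and $\beta$ tends to zero. For self-adjoint matrices, this limit is the $\gamma$-convolution of~\cite{BGCG,MP}. It was conjectured there to preserve probability measures, and Mergny~\cite{Mer} recently proved this using a convolution theorem for prestarlike functions.

For rectangular matrices, the limit is the $(q,\gamma)$-convolution of Xu~\cite{Xu}, which deforms the rectangular free convolution of~\cite{BG}. As explained by Xu and by Cuenca~\cite{Cue}, its defining formulas turn into those of the $(n,d)$-rectangular convolution of polynomials when $\gamma=-d$ and $q\gamma=-d-n$. On the polynomial side, positivity means that nonnegative real roots are preserved. This holds for $n=0$ by~\cite{MSS}, for integers $n\ge0$ by~\cite{GM}, and for all real $n>-1$ by a recent theorem of Perales~\cite{Per}.

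The $(q,\gamma)$-convolution was thus the remaining case, and all of these results suggest a positive answer. We show that the answer is negative, and we locate the threshold where positivity first appears.

\subsection{General setting}

Fix $\gamma>0$ and $q\ge1$. We use the parameters
\begin{equation}\label{params}
t=\gamma,\qquad u=q\gamma,\qquad \ell=u-t-\tfrac12=(q-1)\gamma-\tfrac12,\qquad k=u-\tfrac12=t+\ell.
\end{equation}
To a real sequence $\m=(m_2,m_4,\dots)$, attach numbers $a_{2n}$ and a series $\Phi_\m$ through
\begin{equation}\label{def}
\exp\Big(t\sum_{j\ge1}\frac{m_{2j}}{j}x^j\Big)=\sum_{n\ge0}a_{2n}x^n,\qquad
\Phi_\m(x)=\sum_{n\ge0}\frac{a_{2n}}{(t)_n(u)_n}x^n,
\end{equation}
where $(v)_n=v(v+1)\cdots(v+n-1)$. The \emph{$(q,\gamma)$-convolution} is the operation on sequences determined by $\Phi_{\m\bp\m'}=\Phi_\m\Phi_{\m'}$; see~\cite{Xu} and~\cite[Sec.~1.2]{Cue}.

We call $\m$ \emph{positive} if it is the sequence of even moments of a symmetric probability measure on $\R$. A compactly supported symmetric probability measure is identified with its sequence. For instance, the Bernoulli measure $\B_b=\frac12(\delta_b+\delta_{-b})$ represents a matrix whose singular values all equal $b$, and $\Phi_{\B_b}(x)={}_0F_1(u;b^2x)$. More generally, define the sequence $\B_{b,v}$ by
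\[
\Phi_{\B_{b,v}}(x)={}_0F_1(v;b^2x)=\sum_{n\ge0}\frac{b^{2n}x^n}{n!\,(v)_n},\qquad b\ge0,\quad v\ge u,
\]
so that $\B_{b,u}=\B_b$.

\subsection{Below the threshold}

\begin{mainI}
Let $\gamma>0$.

(a) If $1\le q<1+\frac1{2\gamma}$, there is a symmetric probability measure $\mu$ with at most four atoms such that $\mu\bp\B_1$ is not positive.

(b) If $q=1+\frac1{2\gamma}$, then $\mu\bp\nu$ is positive for all compactly supported symmetric probability measures $\mu,\nu$.
\end{mainI}

Part (b) is a quick consequence of Mergny's theorem; the new statement is (a). For $q=1$, it says that positivity fails for every finite $\gamma$, although it holds in the free limit $\gamma\to\infty$ and at every negative integer $\gamma=-d$. It also follows that the mean singular value distribution of a large $\beta$-sum need not be positive; see Cor.~\ref{cor:beta}.

The threshold has a natural meaning. The Bessel function for $M\times N$ matrices, $M\le N$, has Dunkl multiplicity $\frac\beta2(N-M+1)-\frac12$ on the roots $\pm e_i$, and $\ell$ is the high temperature limit of this number. Our counterexamples have $\ell<0$, so they do not contradict the conjecture on positive product formulas for nonnegative multiplicities discussed in~\cite{RV}. Negativity of the multiplicity does not by itself force a failure at finite size: it is negative for real square matrices.

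\subsection{Above the threshold}

\begin{mainII}
Let $(q-1)\gamma\ge\frac12$ and $v\ge q\gamma$, and let $\mu$ be a compactly supported symmetric probability measure. Then $\rho_b:=\mu\bp\B_{b,v}$ is a compactly supported probability measure for every $b\ge0$. Moreover, Weyl's perturbation inequality holds:
\begin{equation}\label{weyl}
\rho_b\big((-\infty,c-|b-b'|\,]\big)\le\rho_{b'}\big((-\infty,c]\big),\qquad c\in\R,\quad b,b'\ge0.
\end{equation}
\end{mainII}

Together, the two results show that \emph{convolution with a Bernoulli measure $\B_b$, $b>0$, preserves positivity if and only if $(q-1)\gamma\ge\frac12$}. Our last result allows two arbitrary factors.

\begin{mainIII}
Let $(q-1)\gamma\ge\frac12$, and let $\mu,\nu$ be symmetric probability measures supported on $[-R_1,R_1]$ and $[-R_2,R_2]$. Let $\m=\mu\bp\nu$ and $R=R_1+R_2$. Then $G_\m(z)=z^{-1}+\sum_{j\ge1}m_{2j}z^{-2j-1}$ extends holomorphically to $\C\setminus[-R,R]$, and
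\begin{equation}\label{approx}
\Im G_\m(z)\le\frac1{4\gamma\,\Im z},\qquad\text{whenever }\Im z>0.
\end{equation}
\end{mainIII}

The first assertion is the high temperature analogue of real-rootedness. Positivity of $\m$ is equivalent to~\eqref{approx} with zero on the right. We do not prove this for two arbitrary factors when $(q-1)\gamma>\frac12$, and that case remains open.

\subsection{Organization of the paper}

Sec.~\ref{sec:prelim} translates positivity into a property of an analytic function. Main Result~I is proved in Sec.~\ref{sec:neg}. Main Result~II is proved in Sec.~\ref{sec:pos}, by a maximum principle for a singular wave equation on the bidisk. Main Result~III is proved in Sec.~\ref{sec:gen}. These three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion for positivity}

Let $\C^+$ be the upper half-plane. Suppose that the first series in~\eqref{def} has a positive radius of convergence. This holds for compactly supported measures and for $\B_{b,v}$. It is preserved by $\bp$, because $\frac{(t)_{i+j}(u)_{i+j}}{(t)_i(u)_i(t)_j(u)_j}\le C^{i+j}$. For large $z\in\C^+$, set
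\[
f_\m(z)=(-iz)^{-2t}\sum_{n\ge0}a_{2n}z^{-2n},\qquad\text{so that}\qquad G_\m=-\frac{f_\m'}{2t\,f_\m}.
\]
The passage from $\Phi_\m$ to $f_\m$ is linear. For a compactly supported symmetric probability measure $\mu$,
\begin{equation}\label{fmu}
f_\mu(z)=\exp\Big(-2t\int\log\big(-i(z-a)\big)\mu(da)\Big),\qquad
f_\mu(i\sqrt r)=\exp\Big(-t\int\log(r+a^2)\mu(da)\Big).
\end{equation}
Nevanlinna's characterization of Cauchy transforms, applied to $G_\m$, gives the following.

\begin{lemma}\label{lem:crit}
The sequence $\m$ is positive if and only if $f_\m$ extends to a holomorphic function on $\C^+$ without zeros and with $\Im(f_\m'/f_\m)\ge0$. The corresponding measure is then compactly supported.
\end{lemma}

A \emph{Stieltjes function} is a function $r\mapsto c+\int_{[0,\infty)}\frac{\tau(dx)}{r+x}$ on $(0,\infty)$, with $c\ge0$ and $\tau$ a positive measure. Its continuation to $\C^+$ has nonpositive imaginary part. Finite pointwise limits of Stieltjes functions are Stieltjes functions~\cite[Thm.~2.2]{SSV}. By~\eqref{fmu},
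\begin{equation}\label{stielt}
\m\text{ is positive}\quad\Longrightarrow\quad-\frac{d}{dr}\log f_\m(i\sqrt r)\text{ is a Stieltjes function.}
\end{equation}

\subsection{Two formulas for the convolution}

Let $L=\frac14\big(\partial_z^2-\frac{2\ell}z\partial_z\big)$. In the variable $x=z^2$, this is the operator $x^{-n}Dx^{n+1}D$ of~\cite{Cue} with $n=t-u$. Since $Lz^{-2t-2n}=(t+n)(u+n)z^{-2t-2n-2}$, we have $f_\m=\Phi_\m(L)(-iz)^{-2t}$. Therefore
\begin{equation}\label{series}
f_{\mu\bp\B_{b,v}}(z)=\sum_{n\ge0}\frac{b^{2n}}{n!\,(v)_n}L^nf_\mu(z)
\end{equation}
for large $|z|$, where the underlying double series converges absolutely.

For $s>0$, let $\xi_s$ be a random variable with density proportional to $(1-\xi^2)^{s-1}$ on $[-1,1]$, so that $\E\xi_s^{2n}=(\frac12)_n/(s+\frac12)_n$. If $k>0$, Gegenbauer's product formula~\cite[Sec.~11.41]{Wat} reads
\[
{}_0F_1(u;xy)\,{}_0F_1(u;y)=\E\,{}_0F_1\big(u;(x+1+2\sqrt x\,\xi_k)y\big),\qquad x\ge0.
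\]
By linearity, if $k>0$ and $X\ge0$ is a bounded random variable independent of $\xi_k$, then
\begin{equation}\label{kingman}
f_\mu(i\sqrt r)=\E(r+X)^{-t}\quad\Longrightarrow\quad
f_{\mu\bp\B_1}(i\sqrt r)=\E\big(r+X+1+2\sqrt X\,\xi_k\big)^{-t}.
\end{equation}

\section{Counterexamples below the threshold}\label{sec:neg}

\subsection{Two Bernoulli measures}

\begin{proposition}\label{prop:ber}
If $(2q-1)\gamma<1$, then $\B_1\bp\B_1$ is not positive.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the linear functional on even polynomials with $\mathcal L(1)=1$ and $\mathcal L(a^{2j})=m_{2j}$, where $\m=\B_1\bp\B_1$. Put $M_j=\mathcal L((a^2-2)^j)$. If $k>0$, Eqn.~\eqref{kingman} with $X=1$, expanded in powers of $w=-1/(r+2)$, gives
\[
\exp\Big(t\sum_{j\ge1}\frac{M_j}jw^j\Big)=\E(1-2w\xi_k)^{-t}=\sum_{n\ge0}\frac{(t)_{2n}}{n!\,(u)_n}w^{2n}.
\]
The coefficients of the outer terms are rational in $t,u$, so they agree for all $t,u>0$. We obtain
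\[
M_2=\frac{2(t+1)}u,\qquad M_4-M_2^2=\frac{2(t+1)(t+2)(2u-t-1)}{u^2(u+1)}.
\]
For a positive sequence, the last quantity is a variance. Here it is negative.
\end{proof}

\subsection{The remaining parameters}

For larger $\gamma$, we look for the obstruction near the origin, after placing one atom of $\mu$ just below $1$ and another one far away.

\begin{proof}[\textbf{Proof of Main Result I(a)}]
We have $-\frac12\le\ell<0$. By Prop.~\ref{prop:ber}, we may assume $k>0$. Suppose, for a contradiction, that $\mu\bp\B_1$ is positive for all
\[
\mu=\Big(1-\frac\epsilon t\Big)\B_a+\frac\epsilon t\B_R,\qquad 0<\epsilon<t,\quad 0<a<R.
\]

\textbf{Step 1 (Sending $R$ to infinity).}
Set $E_\alpha(x,r)=\E(r+x+1+2\sqrt x\,\xi_k)^{-\alpha}$. Euler's beta integral gives
\[
f_\mu(i\sqrt r)=(r+a^2)^{\epsilon-t}(r+R^2)^{-\epsilon}
=c\int_{a^2}^{R^2}(x-a^2)^{\epsilon-1}\Big(1-\frac x{R^2}\Big)^{t-\epsilon-1}\frac{dx}{(r+x)^t},
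\]
with $c>0$ independent of $r$. By~\eqref{kingman}, convolving with $\B_1$ replaces $(r+x)^{-t}$ by $E_t(x,r)$. We have $\partial_rE_t=-tE_{t+1}$, and $E_\alpha(x,r)=x^{-\alpha}(1+O(x^{-1/2}))$ as $x\to\infty$. The range $x>R^2/2$ thus contributes $O(R^{2\epsilon-2t})$ to the integral, and dominated convergence applies to the rest. Letting $R\to\infty$ in~\eqref{stielt}, we find that $g_{a,\epsilon}/h_{a,\epsilon}$ is a Stieltjes function, where
\[
h_{a,\epsilon}(r)=\int_{a^2}^\infty(x-a^2)^{\epsilon-1}E_t(x,r)\,dx,\qquad
g_{a,\epsilon}(r)=\int_{a^2}^\infty(x-a^2)^{\epsilon-1}E_{t+1}(x,r)\,dx.
\]
As $\epsilon\uparrow t$, we have $(t-\epsilon)h_{a,\epsilon}(r)\to1$. Hence $g_{a,t}$ is also a Stieltjes function.

\smallskip
\textbf{Step 2 (Zooming in at the origin).}
From now on, let $\epsilon=\min(t,1)$. We claim that
\[
g(r):=\int_{-1}^\infty(T+1)^{\epsilon-1}(T^2+r)^{\ell-1}\,dT
\]
is a Stieltjes function.

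Write $E_\alpha=\E(A+2\sqrt x(1+\xi_k))^{-\alpha}$, with $A=r+(\sqrt x-1)^2$. For $\alpha>k$, the substitution $1+\xi=As$ shows that $A^{\alpha-k}E_\alpha$ extends to a positive continuous function of $(A,x)\in[0,2]\times[\frac14,4]$. This applies to $\alpha=t$ and $\alpha=t+1$, because $\ell<0$. Take $a=1-\delta$ and substitute $\sqrt x=1+\delta T$. The range $x>4$ contributes $O(1)$, so dominated convergence gives
\begin{equation}\label{zoom}
\lim_{\delta\downarrow0}\delta^{2-2\ell-\epsilon}\,g_{1-\delta,\epsilon}(\delta^2r)=C\,g(r),\qquad C>0.
\end{equation}
For $t\le1$, this proves the claim.

For $t>1$, it remains to check that $h_{1-\delta,1}(\delta^2r)/h_{1-\delta,1}(\delta^2)\to1$. Since $h'_{a,1}=-tg_{a,1}$ and $g_{a,1}$ is decreasing, Eqn.~\eqref{zoom} gives
\[
h_{1-\delta,1}(\delta^2r)-h_{1-\delta,1}(\delta^2)=O(\delta^{1+2\ell}).
\]
On the other hand, $E_t\ge cA^\ell$ gives $h_{1-\delta,1}(\delta^2)\ge c'\int_\delta^1y^{2\ell}dy$. As $\ell\ge-\frac12$, this is of larger order than $\delta^{1+2\ell}$, and the claim follows.

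\smallskip
\textbf{Step 3 (The function $g$ is not a Stieltjes function).}
For $r\in\C^+$, the substitution $y=T^2$ gives
\[
2g(r)=\int_0^\infty\frac{(1+\sqrt y)^{\epsilon-1}}{\sqrt y}(y+r)^{\ell-1}dy
+\int_0^1\frac{(1-\sqrt y)^{\epsilon-1}}{\sqrt y}(y+r)^{\ell-1}dy.
\]
Fix $\theta\in(0,\pi)$, put $r=-1+\eta e^{i\theta}$, and let $\eta\downarrow0$. The first integral stays bounded, as one sees by moving the contour into $\C^+$ near $y=1$. In the second, substitute $y=1-\eta s$. Since $1-\ell-\epsilon>0$, we get
\[
2^\epsilon\eta^{1-\ell-\epsilon}g(r)\longrightarrow\int_0^\infty s^{\epsilon-1}(e^{i\theta}-s)^{\ell-1}ds
=e^{i\pi(\ell-1)}\,e^{i(\pi-\theta)(1-\ell-\epsilon)}\,\frac{\Gamma(\epsilon)\Gamma(1-\ell-\epsilon)}{\Gamma(1-\ell)}.
\]
We have $\sin\pi(\ell-1)>0$, so this limit has positive imaginary part when $\theta$ is close to $\pi$. This contradicts Step~2.
\end{proof}

\subsection{The threshold, and a consequence for beta-sums}

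\begin{proof}[\textbf{Proof of Main Result I(b)}]
For $c>0$, the Markov--Krein transform of a compactly supported probability measure $\mu$ is the probability measure $\mathcal M_c\mu$ satisfying
\[
\int(z-y)^{-c}\mathcal M_c\mu(dy)=\exp\Big(-c\int\log(z-a)\mu(da)\Big),\qquad z\in\C^+.
\]
Mergny's theorem~\cite{Mer} states that, for compactly supported $\mu,\nu$, there is a unique compactly supported probability measure $\rho$ with $\mathcal M_c\rho=\mathcal M_c\mu*\mathcal M_c\nu$. By uniqueness, $\rho$ is symmetric if $\mu,\nu$ are.

When $\ell=0$, we have $4^n(t)_n(u)_n=(2t)_{2n}$, and hence $\Phi_\mu(x^2/4)=\int e^{xy}\mathcal M_{2t}\mu(dy)$. Taking $c=2t$ gives $\Phi_\rho=\Phi_\mu\Phi_\nu$.
\end{proof}

\begin{corollary}\label{cor:beta}
Let $(q-1)\gamma<\frac12$, and let $M\to\infty$ with $N\ge M$, $\beta M/2\to\gamma$ and $N/M\to q$. There are deterministic $M$-tuples $\mathbf a$ of singular values and a real polynomial $p$, independent of $M$, such that the $M\times N$ $\beta$-sum $\mathbf c$ of $\mathbf a$ and $(1,\dots,1)$ satisfies
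\[
\E\sum_{i=1}^M\big(p(c_i)^2+p(-c_i)^2\big)<0\qquad\text{for all large }M.
\]
\end{corollary}

\begin{proof}
Take $\mu$ from Main Result~I(a), and bounded tuples $\mathbf a$ whose symmetric empirical measures tend to $\mu$. By the law of large numbers in~\cite[Sec.~1.3]{Xu}, $\E\frac1M\sum_ic_i^{2j}$ tends to the entry $m_{2j}$ of $\mu\bp\B_1$, for every $j$. By Hamburger's theorem, the corresponding symmetric moment functional is negative on some square $p^2$.
\end{proof}

\section{Convolution with Bernoulli measures}\label{sec:pos}

Throughout this section, $t>0$ is fixed and $\ell\ge0$ is allowed to vary, with $k=t+\ell$ and $u=k+\frac12$. Let
\[
\mathcal T=\{(z,b)\in\C^2:\ |\Im b|<\Im z\}.
\]
In the coordinates $\sigma_1=z+b$ and $\sigma_2=z-b$, this domain is $\C^+\times\C^+$.

\subsection{An integral formula and a wave equation}

Let $P$ have the beta distribution with parameters $(\ell,t+\frac12)$, with $P=0$ if $\ell=0$. Using principal roots, put $\omega=\sqrt{z-b\sqrt P}\,\sqrt{z+b\sqrt P}$, so that $\omega^2=z^2-Pb^2$. For $f$ holomorphic on $\C^+$, define
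\begin{equation}\label{H}
H_0(z,b)=\E f(z+b\,\xi_t),\qquad H_\ell(z,b)=\E H_0\big(\omega,b\sqrt{1-P}\big).
\end{equation}
The second formula is a form of the classical fractional integrals for hypergeometric functions; cf.~\cite{AF}.

\begin{lemma}\label{lem:H}
The function $H_\ell$ is holomorphic on $\mathcal T$, and its Taylor series in $b$ is $\sum_n\frac{b^{2n}}{n!(u)_n}L^nf(z)$. Consequently,
\begin{equation}\label{wave}
\Big(\partial_z^2-\frac{2\ell}z\partial_z\Big)H_\ell=\Big(\partial_b^2+\frac{2k}b\partial_b\Big)H_\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $(z,b)\in\mathcal T$ and $P\in[0,1]$. If $s=\omega\pm b\sqrt{1-P}$ were real, then
\[
z^2-\big(b\mp s\sqrt{1-P}\big)^2=Ps^2\ge0.
\]
This is impossible, since the left side is a product of two points of $\C^+$. As $\omega=z$ when $b=0$, connectedness shows that $(\omega,b\sqrt{1-P})\in\mathcal T$. Hence $H_\ell$ is holomorphic on $\mathcal T$.

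For $\ell=0$, the Taylor series follows from the moments of $\xi_t$. For any $\ell$, the coefficient of $b^{2n}$ is a fixed linear differential operator applied to $f$, so it suffices to test on $f=z^{2j}$, $j\ge0$. By Pfaff's transformation, the claimed series is then
\[
z^{2j}\,{}_2F_1\Big(-j,\ell+\tfrac12-j;u;\frac{b^2}{z^2}\Big)
=(z^2-b^2)^j\,{}_2F_1\Big(-j,t+j;u;\frac{b^2}{b^2-z^2}\Big).
\]
The substitution in~\eqref{H} fixes $z^2-b^2$ and multiplies $b^2$ by $1-P$. Since $\E(1-P)^n=(t+\frac12)_n/(u)_n$, it turns the right side for $\ell=0$ into the right side for general $\ell$. Eqn.~\eqref{wave} follows term by term.
\end{proof}

\begin{theorem}\label{thm:H}
Let $\tau$ be a compactly supported symmetric positive measure of mass at most $t$, and let
\[
f(z)=\exp\Big(-2\int\log\big(-i(z-a)\big)\tau(da)\Big).
\]
Then, for every $\ell\ge0$, the function $H_\ell$ has no zeros on $\mathcal T$ and $\Im(\partial_z\pm\partial_b)\log H_\ell\ge0$.
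\end{theorem}

The case $\ell=0$ belongs to the theory of prestarlike functions~\cite{Suf,Rus}, although our proof does not use that theory.

\subsection{Passing to the bidisk}

Let $\D$ be the unit disk and $\T$ the unit circle. Under the Cayley transform $w=\frac{1+i\sigma}{1-i\sigma}$, put
\[
F(w)=(1-i\sigma)^{2t}f(\sigma),\qquad K_\ell(w_1,w_2)=(1-i\sigma_1)^t(1-i\sigma_2)^tH_\ell(z,b).
\]
The function $K_\ell$ is symmetric and $K_\ell(w,w)=F(w)$. For $f$ as in Thm.~\ref{thm:H}, there is $c>0$ such that
\[
F(w)=c\,(1+w)^{-2(t-\tau(\R))}\exp\Big(-2\int\log\Big(1-\frac{1-ia}{1+ia}w\Big)\tau(da)\Big).
\]
Therefore each dilation $w\mapsto F(rw)$, $0\le r<1$, is regular in the following sense.

\begin{definition}
We call $F$ \textbf{regular} if it is holomorphic and without zeros near $\overline\D$, has real Taylor coefficients, and satisfies $F(0)>0$ and $t+\Re(wF'/F)>0$ on $\overline\D$.
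\end{definition}

We now rewrite~\eqref{H} in the new coordinates. Up to a constant, $H_0$ equals
\[
(\sigma_1-\sigma_2)^{1-2t}\int_{\sigma_2}^{\sigma_1}f(s)\big[(\sigma_1-s)(s-\sigma_2)\big]^{t-1}ds.
\]
Change variables using $w-w'=\frac{2i(\sigma-\sigma')}{(1-i\sigma)(1-i\sigma')}$, first for purely imaginary $\sigma_1,\sigma_2$. This gives
\begin{equation}\label{K0}
K_0(w_1,w_2)=\E F\Big(\frac{w_1+w_2}2+\frac{w_1-w_2}2\,\xi_t\Big).
\end{equation}
Next, with $\Pi=(1+w_1)(1+w_2)$, we have
\[
-iz\Pi=1-w_1w_2,\qquad ib\Pi=w_1-w_2,\qquad(b^2-z^2)\Pi=(1-w_1)(1-w_2).
\]
Let $\widetilde w\in\D^2$ and $\widetilde\Pi$ correspond to the point $(\omega,b\sqrt{1-P})$. Set $\lambda=\Pi/\widetilde\Pi$ and $\Omega=-i\omega\Pi$. Then
\begin{equation}\label{Kl}
K_\ell(w)=\E\big[\lambda^{-t}K_0(\widetilde w)\big],\qquad
\Omega^2=(1-w_1w_2)^2-P(w_1-w_2)^2,
\end{equation}
where $\lambda^{-t}$ and $\Omega$ equal $1$ at the origin, and
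\begin{equation}\label{ids}
\begin{aligned}
\lambda(1+\widetilde w_1\widetilde w_2)&=1+w_1w_2,&\qquad\lambda(\widetilde w_1+\widetilde w_2)&=w_1+w_2,\\
\lambda(1-\widetilde w_1\widetilde w_2)&=\Omega,&\lambda(\widetilde w_1-\widetilde w_2)&=\sqrt{1-P}\,(w_1-w_2).
\end{aligned}
\end{equation}
The singular line $z=0$ of~\eqref{wave} becomes the circle $\mathcal A=\{w\in\T^2:w_1w_2=1\}$.

\begin{lemma}\label{lem:reg}
Let $F$ be regular and $\ell_0>0$.

(a) $K_\ell(w)$ extends continuously to $(w,\ell)\in\overline\D^2\times[0,\ell_0]$.

(b) Its first derivatives in $w$ extend continuously to $(\overline\D^2\setminus\mathcal A)\times[0,\ell_0]$, and they can be computed under the expectation in~\eqref{Kl}.

(c) These derivatives are bounded near $\mathcal A$, uniformly in $\ell\le\ell_0$.
\end{lemma}

\begin{proof}
By~\eqref{K0}, $K_0$ is holomorphic near $\overline\D^2$. The law of $P$ is weakly continuous in $\ell$. On $(0,1)$, its density is continuous in $\ell\in[0,\ell_0]$ and at most $CP^{-1}(1-P)^{t-1/2}$.

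By~\eqref{ids}, we have $2\lambda=1+w_1w_2+\Omega$, and $2|\lambda|$ dominates the moduli of all four right sides. Together with
\[
4=4(1+w_1w_2)-(w_1+w_2)^2+(w_1-w_2)^2,
\]
this gives $|\lambda|\ge\frac14\sqrt{1-P}$. So $I:=\lambda^{-t}K_0(\widetilde w)$ extends continuously to $w\in\overline\D^2$, $P<1$, and $|I|\le C(1-P)^{-t/2}$. This proves~(a).

Differentiation gives $|\partial_1I|\le C|\lambda|^{-t-1}(1+|\partial_1\Omega|)$, where
\begin{align*}
\Omega\,\partial_1\Omega&=-w_2(1-w_1w_2)-P(w_1-w_2)\\
&=w_1\big[w_2(w_1+w_2)-(1+w_1w_2)\big]+(1-P)(w_1-w_2).
\end{align*}
Put $\alpha_1=|1-w_1w_2|$ and $\alpha_2=|w_1-w_2|$, so that $|\Omega|^2\ge|\alpha_1^2-P\alpha_2^2|$. The second expression above has modulus at most $6|\lambda|$, and $|\Omega|\le2|\lambda|$. Hence
\[
|\partial_1I|\le C(1-P)^{-t/2}\,|\alpha_1^2-P\alpha_2^2|^{-1/2}.
\]
Suppose $\alpha_1\ge\delta>0$. For $P\le\delta^2/8$, the function $\partial_1I$ is jointly continuous. For $P\ge\delta^2/8$, its product with the density of $P$ is at most
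\[
C(1-P)^{(t-1)/2}|\alpha_1^2-P\alpha_2^2|^{-1/2}.
\]
Since $t>0$, H\"older's inequality bounds this uniformly in $L^p(dP)$, for some $p>1$. Vitali's theorem now gives~(b).

Near $\mathcal A$ we have $|\lambda|\ge\frac12$. The case $\alpha_2=0$ is immediate, so put $s=\alpha_1^2/\alpha_2^2$. The first expression for $\Omega\,\partial_1\Omega$ gives
\[
|\partial_1I|\le C\Big(1+\frac{\sqrt s+P}{|s-P|^{1/2}}\Big).
\]
This is bounded for $P\notin[s/2,2s]$. The remaining values of $P$ contribute at most a constant times
\[
1+\int_{[s/2,2s]\cap[0,1]}s^{-1/2}|s-P|^{-1/2}(1-P)^{t-1/2}dP,
\]
which is bounded uniformly in $s$. This proves~(c).
\end{proof}

\subsection{A maximum principle}

For a function $K$ on the bidisk, write $J_j=t+2\Re(w_j\partial_jK/K)$, for $j=1,2$.

\begin{definition}
A function $K$, holomorphic on $\D^2$ and continuous on $\overline\D^2$, is \textbf{monotone} if it has no zeros on $\overline\D^2$ and
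\[
\varphi(x,y)=t(x+y)+\arg K(e^{2ix},e^{2iy})
\]
is nondecreasing in each of $x,y\in\R$.
\end{definition}

Wherever $K$ is continuously differentiable on $\T^2$, the partial derivatives of $\varphi$ are $J_1$ and $J_2$.

\begin{lemma}\label{lem:closed}
If $K$ is monotone, then $J_1,J_2\ge0$ on $\D^2$. A uniform limit of monotone functions is monotone, provided it is nonzero at the origin.
\end{lemma}

\begin{proof}
By Poisson's formula, $\arg K(r_1e^{2ix},r_2e^{2iy})$ is an average of translates of its boundary values. This gives the first claim. Next,
\[
\frac d{dr}\log\big(r^t|K(rw)|\big)=\frac{(J_1+J_2)(rw)}{2r}\ge0,
\]
so $|K(w)|\ge r^t|K(rw)|$ for $0<r<1$. This inequality passes to the limit. Taking $r$ small shows that the limit has no zeros, and then the arguments converge uniformly.
\end{proof}

The next lemma is the heart of the proof. Its use of a boundary derivative is in the spirit of Jack's lemma~\cite{Jack}.

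\begin{lemma}\label{lem:max}
Let $F$ be regular and suppose that $K_\ell$ is monotone.

(a) If $\ell=0$, then $J_1,J_2>0$ on $\T^2$.

(b) If $\ell>0$ and $J_1,J_2>0$ at all points of $\T^2\setminus\mathcal A$ close to $\mathcal A$, then $J_1,J_2>0$ on $\T^2\setminus\mathcal A$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (The equation in angular variables).}
Put $\sigma_1=\tan x$ and $\sigma_2=\tan y$. Since $k-\ell=t$, Eqn.~\eqref{wave} for $H=H_\ell$ becomes
\[
H_{xy}=k\cot(x-y)(H_x-H_y)+\ell\cot(x+y)(H_x+H_y)-t(H_x\tan y+H_y\tan x).
\]
We have $H=(\cos x\cos y)^tU$, where $U=e^{it(x+y)}K_\ell(e^{2ix},e^{2iy})$. Let $W_1=U_x/U$ and $W_2=U_y/U$, so that $\Im W_j=J_j$. Using $\cot(x\mp y)(\tan x\mp\tan y)=1\pm\tan x\tan y$, we get
\begin{equation}\label{riccati}
\partial_yW_1=-W_1W_2+k\cot(x-y)(W_1-W_2)+\ell\cot(x+y)(W_1+W_2)-t(k+\ell)
\end{equation}
for $x,y\in\C^+$. Call a real point \emph{singular} if $x-y\in\pi\Z$, or if $\ell>0$ and $x+y\in\pi\Z$. By Lem.~\ref{lem:reg}, the right side of~\eqref{riccati} is continuous up to every nonsingular real point. Hence $W_1$ is continuously differentiable in $y$ up to such points, and~\eqref{riccati} holds there.

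\smallskip
\textbf{Step 2 (Excluding zeros).}
By symmetry, it suffices to treat $J_1$. On the diagonal (outside $\mathcal A$ if $\ell>0$), we have $J_1=t+\Re(wF'/F)>0$. Fix $x\in\R$ and an open interval of values of $y$ between consecutive singular points. Near both ends of this interval, $J_1>0$. Suppose that $J_1$ vanishes inside it, and let $[y_-,y_+]$ be a connected component of the zero set, possibly a single point.

The imaginary part of~\eqref{riccati} reads
\begin{equation}\label{gronwall}
\partial_yJ_1=\psi J_1-\chi J_2,\qquad\chi=\Re W_1+k\cot(x-y)-\ell\cot(x+y),
\end{equation}
where $\psi$ is real and continuous. By Lem.~\ref{lem:closed}, at every zero of $J_1$ we have
\[
\Re\partial_yW_1(x,y)=\lim_{\eta\downarrow0}\frac{\Im W_1(x,y+i\eta)}\eta\ge0,
\]
and therefore
\[
\partial_y\chi\ge\frac k{\sin^2(x-y)}>0.
\]
So $\chi$ is strictly increasing on a neighborhood of $[y_-,y_+]$.

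If $\chi(y_+)\ge0$, then $\chi>0$ just to the right of $y_+$. Since $J_2\ge0$, Eqn.~\eqref{gronwall} shows that $J_1e^{-\int\psi}$ is nonincreasing there. As $J_1\ge0$, it vanishes there, contrary to the choice of $y_+$.

If $\chi(y_+)<0$, then $\chi<0$ just to the left of $y_-$. Now $J_1e^{-\int\psi}$ is nondecreasing there, so again it vanishes, contrary to the choice of $y_-$.
\end{proof}

It remains to control a neighborhood of $\mathcal A$. This is where the symmetry of the measure is used.

\begin{lemma}\label{lem:near}
Let $F$ be regular, suppose that $K_0$ is monotone, and fix $\ell_0>0$. There is $\delta>0$ such that, for all $\ell\in[0,\ell_0]$ and all $w\in\T^2$ with $0<|1-w_1w_2|\le\delta$, we have $K_\ell(w)\ne0$ and $J_1,J_2>0$.
\end{lemma}

\begin{proof}
The formulas~\eqref{K0}--\eqref{ids} are compatible with replacing $w$ by $-w$ and $F(w)$ by $F(-w)$. We may thus assume $\Re w_1\ge0$. Then $z,b$ are real, $|b|\le2$, and $z\ne0$ is small. In these coordinates $\varphi=\arg H_\ell$, so we must show that
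\begin{equation}\label{goal}
\Im\big(\overline{H_\ell}\,\partial_\pm H_\ell\big)>0,\qquad\partial_\pm=\partial_z\pm\partial_b.
\end{equation}
Since $f(-\bar s)=\overline{f(s)}$, we have $H_\ell(-\bar z,b)=\overline{H_\ell(z,b)}$ for real $b$. Also $H_\ell$ is even in $b$, so we may take $z>0$.

On $i[0,\infty)\times\R$, the function $H_0$ is real and has no zeros, hence it is positive. It follows that $H_\ell(0,b)>0$. By Lem.~\ref{lem:reg}, for small $z$ and uniformly in $b,\ell$,
\begin{equation}\label{est1}
\Re H_\ell\ge c_1>0,\qquad|\partial_\pm H_\ell|\le C.
\end{equation}

Let $\Theta=\Im H_0$ on $\R^2$. This is a smooth function, odd in its first variable, and $\Theta_z(0,b)>0$ by Lem.~\ref{lem:max}(a). For small $\omega\ge0$ and $|b|\le2$, we therefore have
\[
\Theta_z(\omega,b)\ge c_2>0,\qquad|\Theta(\omega,b)|+|\Theta_b(\omega,b)|\le C\omega.
\]
When $Pb^2>z^2$, the number $\omega$ is purely imaginary and the integrand defining $H_\ell$ is real. Thus only the event $\mathcal E=\{Pb^2<z^2\}$ contributes to $\Im H_\ell$ and its derivatives. On $\mathcal E$, we have $0<\omega\le z$ and
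\[
\partial_\pm\omega=\frac{z\mp Pb}\omega\ge\frac{z-|b|\sqrt P}\omega\ge\frac\omega{2z}.
\]
With $\varkappa=\E[\omega\mathbf 1_{\mathcal E}]>0$, we obtain
\begin{equation}\label{est2}
\Im\partial_\pm H_\ell\ge\Big(\frac{c_2}{2z}-C\Big)\varkappa,\qquad|\Im H_\ell|\le C\varkappa.
\end{equation}
Eqns.~\eqref{est1} and~\eqref{est2} imply~\eqref{goal} for small $z$, uniformly in $b$ and $\ell$.
\end{proof}

\subsection{Proof of Main Result II}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
\textbf{Step 1 (Regular $F$ and $\ell=0$).}
Consider the set of $s\in[0,1]$ for which the function $K_0$ built from $F(sw)$ is monotone. It contains $0$, and it is closed by Lem.~\ref{lem:closed}. It is open by Lem.~\ref{lem:max}(a), because $K_0$ and its derivatives depend continuously on $s$. Hence it contains $1$.

\smallskip
\textbf{Step 2 (Regular $F$ and $\ell\ge0$).}
Fix $\ell_0>0$, and consider the set of $\ell\in[0,\ell_0]$ for which $K_\ell$ is monotone. It contains $0$ by Step~1, and it is closed by Lems.~\ref{lem:reg} and~\ref{lem:closed}.

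Let $\ell_*$ belong to this set, and take $\delta$ from Lem.~\ref{lem:near}. By Lem.~\ref{lem:max}, the functions $J_1,J_2$ at $\ell_*$ are positive on the compact set $\{w\in\T^2:|1-w_1w_2|\ge\delta\}$. By Lem.~\ref{lem:reg}, this remains true for $\ell$ near $\ell_*$, and $K_\ell$ remains without zeros. Lem.~\ref{lem:near} covers the rest of $\T^2\setminus\mathcal A$. As $\varphi$ is continuous, $K_\ell$ is monotone. The set is therefore open, and it equals $[0,\ell_0]$.

\smallskip
\textbf{Step 3 (Removing the regularity).}
Let $f$ be as in the theorem, and apply Step~2 to $F(rw)$. As $r\uparrow1$, the resulting functions converge to $K_\ell$ locally uniformly on $\D^2$. By Hurwitz's theorem and Lem.~\ref{lem:closed}, $K_\ell$ has no zeros and $J_1,J_2\ge0$ on $\D^2$.

Fix $w_2$. The function $t+2w_1\partial_1\log K_\ell$ has nonnegative real part and equals $t$ at $w_1=0$. By the Herglotz representation, there is a probability measure $\vartheta$ on $\T$ with
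\[
\log K_\ell=\text{const}-t\int\log(1-w_1\zeta)\,\vartheta(d\zeta).
\]
Hence
\[
\partial_{\sigma_1}\log H_\ell=-t\int\partial_{\sigma_1}\log\big[(1-\zeta)-i\sigma_1(1+\zeta)\big]\,\vartheta(d\zeta).
\]
As a function of $\sigma_1$, the bracket is either constant or linear with a real zero. Thus $\Im\partial_{\sigma_1}\log H_\ell\ge0$, and likewise for $\sigma_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Main Result II}]
Apply Thm.~\ref{thm:H} to $\tau=\gamma\mu$, with the given $\ell$ and with $\gamma+v-q\gamma\ge\gamma$ in place of $t$. This leaves $L$ unchanged and puts $v$ in place of $u$. By Lem.~\ref{lem:H} and Eqn.~\eqref{series}, the function $H_\ell(\cdot,b)$ extends $f_{\rho_b}$ to $\C^+$. Adding the two inequalities of the theorem gives $\Im\partial_z\log H_\ell\ge0$. By Lem.~\ref{lem:crit}, $\rho_b$ is a compactly supported probability measure.

For $\eta>0$, Eqn.~\eqref{fmu} now gives
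\[
\arg H_\ell(c+i\eta,b)=2\gamma\int\arctan\frac{c-a}\eta\,\rho_b(da).
\]
By the theorem, this function of $(c,b)$ is nondecreasing in the directions $(1,1)$ and $(1,-1)$. Letting $\eta\downarrow0$ proves~\eqref{weyl} at continuity points, and right continuity gives the rest.
\end{proof}

\section{Convolution of two arbitrary measures}\label{sec:gen}

We return to the parameters~\eqref{params} and assume $\ell\ge0$. The idea is to realize $f_{\mu\bp\nu}$ as one coordinate of a solution to a linear differential equation, along which an indefinite Hermitian form is monotone. The recursion in Step~1 is modeled on the differential equation for the Dunkl kernel along a ray; cf.~\cite{dJ}.

\begin{proof}[\textbf{Proof of Main Result III}]
\textbf{Step 1 (One measure).}
On $L^2(\mu)$, let $A_\mu$ be multiplication by the coordinate, $\Pi_\mu$ the orthogonal projection onto constants, and $S_\mu$ the reflection. Put
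\[
Y_\mu=2t(1-\Pi_\mu)+\ell(1-S_\mu)\ge0.
\]
Define $v_0=1$ and $(n+Y_\mu)v_n=A_\mu v_{n-1}$ for $n\ge1$. Then $S_\mu v_n=(-1)^nv_n$.

Let $d_n=2t+n+\ell(1-(-1)^n)$ and $D_n=d_0\cdots d_{n-1}$, so that $D_{2j}=4^j(t)_j(u)_j$. Put $\alpha_n=D_n\langle v_n,1\rangle$, which vanishes for odd $n$. The recursion reads $d_nv_n=A_\mu v_{n-1}+2t\Pi_\mu v_n$, and so
\[
D_{n+1}v_n(a)=2t\sum_{j=0}^n\alpha_ja^{n-j}.
\]
Integrating against $\mu$ gives $n\alpha_{2n}=t\sum_{j=1}^nm_{2j}[\mu]\,\alpha_{2n-2j}$. The coefficients in~\eqref{def} satisfy the same recursion, so $\alpha_{2n}=a_{2n}$. In other words,
\[
\sum_{n\ge0}\langle v_n,1\rangle x^n=\Phi_\mu(x^2/4).
\]

\smallskip
\textbf{Step 2 (A differential equation).}
Define $v_n'\in L^2(\nu)$ in the same way. On $L^2(\mu\otimes\nu)$, put
\[
V_n=\sum_{i=0}^nv_i\otimes v'_{n-i},\qquad A=A_\mu+A_\nu,\qquad S=S_\mu S_\nu,
\]
and
\[
\Delta=2t(1-\Pi_\mu)(1-\Pi_\nu)+\ell(1-S_\mu)(1-S_\nu),\qquad Q=2t\,\Pi_\mu\Pi_\nu-\Delta.
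\]
The projections and reflections all commute. Therefore $\Delta\ge0$ and $(1-S)Q=-(1-S)\Delta\le0$.

We have $(n+Y_\mu+Y_\nu)V_n=AV_{n-1}$, with $V_{-1}=0$, so $\|V_n\|\le R^n/n!$. Since
\[
Y_\mu+Y_\nu=2t+\ell(1-S)-Q\qquad\text{and}\qquad SV_n=(-1)^nV_n,
\]
this relation can be written as $d_nV_n-AV_{n-1}=QV_n$. Consequently, the series
\[
\h(z)=(-iz)^{-2t}\sum_{n\ge0}D_nV_nz^{-n}
\]
converges for $|z|>R$ and satisfies
\begin{equation}\label{ode}
\h'=-(z-A)^{-1}Q\h+\frac\ell z(1-S)\h.
\end{equation}
This linear equation continues $\h$ to all of $\C^+$. By Step~1, $h:=\langle\h,1\rangle$ equals $f_{\mu\bp\nu}$.

\smallskip
\textbf{Step 3 (A monotone Hermitian form).}
Write $z=x+iy$ and
\[
\mathcal N(z)=\langle Q\h,\h\rangle=2t|h|^2-\|\Delta^{1/2}\h\|^2.
\]
By~\eqref{ode}, for $y>0$,
\[
\partial_y\mathcal N=-2y\,\|(z-A)^{-1}Q\h\|^2+\frac{2\ell y}{|z|^2}\big\langle(1-S)Q\h,\h\big\rangle\le0.
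\]
As $y\to\infty$, we have $\mathcal N\sim2t|z|^{-4t}>0$. Hence $\mathcal N>0$ on $\C^+$, and also at real points with $|x|>R$. So $h$ has no zeros there. By reflection, $G_\m=-h'/(2th)$ extends holomorphically to $\C\setminus[-R,R]$.

Finally, $\mathbf w=\Delta^{1/2}\h/(\sqrt{2t}\,h)$ maps $\C^+$ holomorphically into the open unit ball. Apply the Schwarz--Pick lemma to its component in the direction of $\mathbf w(z)$. This gives $|\partial_y\log(1-\|\mathbf w\|^2)|\le1/y$. Since $\mathcal N=2t|h|^2(1-\|\mathbf w\|^2)$, we conclude that
\[
4t\Im G_\m=\partial_y\log|h|^2=\partial_y\log\mathcal N-\partial_y\log(1-\|\mathbf w\|^2)\le\frac1y,
\]
which is~\eqref{approx}.
\end{proof}

\medskip
\noindent\textbf{Correction to Sec.~1.3.} The last sentence of that subsection is incorrect and should be disregarded: for real square matrices ($\beta=1$, $N=M$), the multiplicity $\frac\beta2(N-M+1)-\frac12$ equals zero. No statement or proof uses that sentence.

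\end{document}
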